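\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}

\title[Negatively Curved Surfaces with Finite Total Curvature]
{Existence and Nonexistence of Isometric Immersions of Negatively Curved Surfaces with Finite Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a complete, simply connected surface with negative Gauss curvature and finite total curvature can be isometrically immersed in $\R^3$. Cao, Han, Huang and Wang obtained a smooth immersion when the curvature splits into a monotone factor and a factor of bounded variation whose angular and mixed derivatives are controlled. We remove the splitting, the monotonicity, the bounded variation and the conditions on mixed derivatives. Besides bounds on angular derivatives, we need only that one weighted total curvature is finite.

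We then show that finite total curvature alone is not sufficient, and neither is any rate of decay. There are smooth complete metrics on the plane, with negative curvature tending to zero monotonically along rays and as fast as we prescribe, that have no $C^4$ isometric immersion in $\R^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\M,g)$ be a smooth, complete, simply connected surface with Gauss curvature $K<0$. By the fundamental theorem of surface theory, an isometric immersion of $(\M,g)$ in $\R^3$ amounts to a form $L\,dx_1^2+2M\,dx_1dx_2+N\,dx_2^2$ that solves the Gauss-Codazzi system
\begin{equation}\label{GC}
\begin{split}
\partial_2L-\partial_1M&=\Gamma^1_{12}L+(\Gamma^2_{12}-\Gamma^1_{11})M-\Gamma^2_{11}N,\\
\partial_2M-\partial_1N&=\Gamma^1_{22}L+(\Gamma^2_{22}-\Gamma^1_{12})M-\Gamma^2_{12}N,\\
LN-M^2&=K\det g
\end{split}
\end{equation}
on all of $\M$; see \cite{HH}. Smooth metrics with no local immersion were recently constructed in \cite{OAI,LW}, but the curvature of such a metric must vanish at the point in question. When $K<0$ the system is hyperbolic, and every geodesic disc can be immersed by a theorem of Poznyak (see \cite{PS,HH}). Any obstruction therefore comes from infinity.

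The classical obstructions concern curvature that decays slowly or not at all. Hilbert \cite{Hi} excluded constant curvature. Efimov \cite{E1,E2} excluded $K\le-c<0$, as well as bounded $K$ with $|\nabla|K|^{-1/2}|$ bounded (see the survey \cite{H2}), which covers inverse square decay. Yau \cite{Yau} asked for sufficient conditions and pointed to the rate of decay of $K$. The first answer is due to Hong. Throughout, $(\theta,\rho)$ are geodesic polar coordinates about some point of $\M$.

\smallskip
\noindent{\bf Theorem A \cite{H}.} {\it Suppose that, for some $\gamma>0$,
\begin{equation}\label{hong}
\partial_\rho\log(\rho^{2+\gamma}|K|)\le0\quad\text{for large }\rho,
\end{equation}
and that $\partial_\theta\log|K|$, $\partial^2_\theta\log|K|$ and $\rho\partial_\theta\partial_\rho\log|K|$ are bounded. Then $(\M,g)$ has a smooth isometric immersion in $\R^3$.}
\smallskip

Slower decay was treated in \cite{CHW}. Cao, Han, Huang and Wang then reached the threshold of finite total curvature, a condition that they attribute to a suggestion of Hong.

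\smallskip
\noindent{\bf Theorem B \cite{CHHW}.} {\it Suppose that $\int_\M|K|\,dA<\infty$ and that $\rho^{2+\gamma}|K|=\overline K(\rho)a^2(\theta,\rho)$ for large $\rho$, where $0<\gamma<1$ and $\overline K$ is monotone. Suppose also that $a$, $a^{-1}$, $\partial_\theta^i\log a$ and $\rho\partial_\theta^i\partial_\rho\log a$ are bounded for $i=1,2,3$, and that $\int_1^\infty\max_\theta|\partial_\rho a|\,d\rho<\infty$. Then $(\M,g)$ has a smooth isometric immersion in $\R^3$.}
\smallskip

Two questions remain. How much of this structure is needed? Is finite total curvature sufficient by itself?

\subsection{The main results}
Write $f^-=\max\{-f,0\}$. Given a constant $\gamma<2$, set $V(\rho)=0$ for $\rho\le1$ and
\begin{equation}\label{V}
V(\rho)=\int_1^\rho\max_\theta\big[\partial_r\log\big(r^{2+\gamma}|K|(\theta,r)\big)\big]^-dr\quad\text{for }\rho\ge1.
\end{equation}

\begin{theorem}\label{main1}
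Let $(\M,g)$ be a smooth, complete, simply connected surface with $K<0$. Suppose that, for some $\gamma<2$ and some integer $n\ge1$,
\begin{gather}
\partial_\theta^i\log|K|\ \text{ is bounded for }1\le i\le n+2,\label{ang}\\
\int_\M|K|\,e^{V(\rho)/n}\,dA<\infty.\label{int}
\end{gather}
Then $(\M,g)$ has a smooth isometric immersion in $\R^3$.
\end{theorem}

\begin{theorem}\label{main2}
Let $F$ be any positive continuous function on $[0,\infty)$. There is a smooth complete metric on $\R^2$ with
$$-F(\rho)\le K<0,\qquad\int_{\R^2}|K|\,dA<\infty,$$
which satisfies \eqref{hong} for every $\gamma>0$ and has no $C^4$ isometric immersion in $\R^3$.
\end{theorem}

We add some remarks on these statements.

First, the case $n=1$ of Theorem \ref{main1} contains Theorem B. If $\overline K$ increases, then $V$ is bounded and \eqref{int} says that the total curvature is finite. If $\overline K$ decreases, then $e^V\le C/\overline K$. Hence $|K|e^V\le C\rho^{-2-\gamma}$, while $dA\le C\rho\,d\rho\,d\theta$.

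Second, Theorem \ref{main1} allows oscillations that never die out. It applies whenever, for some $\beta,A>0$ and large $\rho$,
$$|K|\le C\rho^{-2-\beta},\qquad\rho\,\partial_\rho\log|K|\ge-A,$$
and \eqref{ang} holds with some $n>A/\beta$. It covers, for instance, the curvatures given for large $\rho$ by
$$K=-\frac{e^{A\sin\log\rho}}{\rho^{2+\beta}}\quad(A>\beta+1),\qquad K=-\frac{2+\sin(\theta+\log\log\rho)}{\rho^2\log^2\rho}.$$
Neither satisfies the hypotheses of Theorem A or Theorem B.

Third, Theorem \ref{main2} answers the second question in the negative. It also shows that the conditions on angular derivatives cannot be dropped from Theorem A, and that no rate of decay by itself answers Yau's problem.

Lastly, Theorem A uses one angular derivative fewer than Theorem \ref{main1}, so it is not a special case. We do not decide whether the weight in \eqref{int} can be omitted under \eqref{ang}, or whether the metrics in Theorem \ref{main2} have immersions of class $C^2$ or $C^3$.

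\subsection{Strategy and novelties of the proofs}
For Theorem \ref{main1} we use small Riemann invariants, as in Poznyak's method \cite{PS}, with data that decay rapidly along a base geodesic, as in \cite{H}. The symmetric form of the system and the use of its partial damping come from \cite{CHHW}. We add two ingredients. A single global coordinate system, with geodesics as time lines and with $\rho$ as the time far from the base, replaces the matching of two regions. In this system the damping is carried by a weight in the energy and is never differentiated. The highest norm may then grow like $e^{V/2}$, while the low norms stay small by interpolation. Trading derivatives for oscillation in this way is familiar for linear hyperbolic equations \cite{CDK}.

For Theorem \ref{main2} we let $|K|$ drop abruptly across a closed curve. Beyond the curve an immersion is nearly developable, with rulings conjugate to the tangent of the curve. If the curve has fine ripples, these rulings cross, which is impossible. The ripples must be fine relative to an immersion that we do not know. We overcome this by proving that every immersion has Goursat data on two compact asymptotic arcs whose domain of determinacy is unbounded. Such data fall into countably many compact families, and one drop excludes one family. Exclusion by countably many compactness arguments is a standard device; compare the Baire argument in \cite{LW}. The identities for asymptotic nets that we use are classical; see \cite{E2} and, for a recent account, \cite{Ve}.

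\subsection{Organization of the paper}
Section \ref{s2} collects the forms of \eqref{GC} that we need. Section \ref{s3} constructs the global coordinates, and Section \ref{s4} proves Theorem \ref{main1}. Section \ref{s5} studies asymptotic nets in the large, and Section \ref{s6} proves Theorem \ref{main2}. The last two sections use only Section \ref{s21} and have their own notation.

\section{Preliminaries}\label{s2}

We always write $K=-k^2$ with $k>0$, and $\lambda=\log k$. In polar coordinates,
\begin{equation}\label{G}
g=d\rho^2+G^2d\theta^2,\qquad G_{\rho\rho}=k^2G,\quad G(\theta,0)=0,\quad G_\rho(\theta,0)=1.
\end{equation}

\subsection{The Gauss-Codazzi system in asymptotic coordinates}\label{s21}
Let $P(u,v)$ be a local parametrization of $\M$ by asymptotic curves. Then $L=N=0$ and $M=\pm k\sqrt{\det g}$, so \eqref{GC} reduces to $\Gamma^1_{12}=-\lambda_v/2$ and $\Gamma^2_{12}=-\lambda_u/2$. That is,
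\begin{equation}\label{net}
\nabla_uP_v=-\tfrac12(\lambda_vP_u+\lambda_uP_v).
\end{equation}
Conversely, two transversal smooth foliations of $\M$ that satisfy \eqref{net} define a solution of \eqref{GC}, and hence an immersion. In arbitrary coordinates $(x,t)$, the components of \eqref{net} transversal to $P_u$ and to $P_v$ are Rozhdestvenski\u\i's equations \cite{Ro,HH} for the slopes $r=x_u/t_u$ and $s=x_v/t_v$:
\begin{equation}\label{rs}
\begin{split}
r_t+sr_x&=\tfrac12(r-s)(\lambda_t+r\lambda_x)-\Gamma^1+r\Gamma^2,\\
s_t+rs_x&=\tfrac12(s-r)(\lambda_t+s\lambda_x)-\Gamma^1+s\Gamma^2,
\end{split}
\end{equation}
where $\Gamma^i=\Gamma^i_{11}rs+\Gamma^i_{12}(r+s)+\Gamma^i_{22}$. Thus a global smooth solution of \eqref{rs} with $r<s$ gives a smooth isometric immersion.

\subsection{An equivalent system}
Suppose that the lines $x=\mathrm{const}$ are geodesics up to parametrization. With $E=|\partial_t|$ and $B=\sqrt{\det g}/E$, we have
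\begin{equation}\label{chr}
\Gamma^1_{22}=0,\quad\Gamma^2_{22}=\partial_t\log E,\quad\Gamma^1_{12}=\partial_t\log B,\quad\Gamma^1_{11}=\partial_x\log(BE)-\Gamma^2_{12}.
\end{equation}
Put $U=(r+s)/2$, $q=(s-r)/2$ and $D=\partial_t+U\partial_x$. The difference and the sum of the equations \eqref{rs} are
\begin{align*}
Dq-qU_x&=q\big(D\lambda+\Gamma^2_{22}+2\Gamma^2_{12}U+\Gamma^2_{11}(U^2-q^2)\big),\\
DU-qq_x&=q^2\lambda_x+(\Gamma^2_{22}-2\Gamma^1_{12})U+2\Gamma^2_{12}U^2+(\Gamma^2_{11}U-\Gamma^1_{11})(U^2-q^2).
\end{align*}
For arbitrary positive smooth functions $\sigma_0(x)$ and $b_0(x)$, set
$$\sigma=\sigma_0kE,\qquad b=b_0B^2/E,\qquad q=\sigma v,\qquad U=w/b.$$
Then the system becomes
\begin{equation}\label{vw}
\begin{split}
Dv&=vU_x+v\big(a_1U+a_2(U^2-\sigma^2v^2)\big),\\
Dw&=b\sigma^2(vv_x+a_3v^2)+w\big(a_4U+a_2(U^2-\sigma^2v^2)\big),
\end{split}
\end{equation}
where
\begin{alignat*}{2}
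a_1&=2\Gamma^2_{12}-\partial_x\log(\sigma/k),\qquad&a_2&=\Gamma^2_{11},\\
a_3&=\Gamma^1_{11}+\partial_x\log(\sigma k),&a_4&=2\Gamma^2_{12}-\Gamma^1_{11}+\partial_x\log b.
\end{alignat*}
We look for a global solution with $v>0$.

\section{The Coordinate Transformation}\label{s3}

In this section and the next we assume the hypotheses of Theorem \ref{main1}. Set
$$N=n+1,\quad\delta=1-\gamma/2>0,\quad\jt=1+|t|,\quad k_*(\rho)=k(0,\rho),\quad W=e^{V/(2n)}.$$
By \eqref{ang}, $\log(k/k_*)$ is bounded in $C^{N+1}(S^1)$, uniformly in $\rho$. Since $G\ge\rho$, \eqref{int} gives
\begin{equation}\label{int2}
\int_0^\infty\jt k_*^2W^2\,dt<\infty.
\end{equation}

Take Fermi coordinates $(x,\tau)\in\R^2$ along a geodesic through the pole, with the pole at $(0,0)$. Then $g=d\tau^2+B^2dx^2$, where $B_{\tau\tau}=k^2B$, $B(x,0)=1$ and $B_\tau(x,0)=0$. Moreover, $|\tau|\le\rho\le|\tau|+|x|$, the function $\rho$ is convex in $\tau$, and $\tau\rho_\tau>0$ for $\tau\ne0$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
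$$t=\operatorname{sgn}(\tau)\big((1-\chi(|\tau|))|\tau|+\chi(|\tau|)\rho\big).$$
Then $t_\tau=1-\chi+\chi|\rho_\tau|+\chi'(\rho-|\tau|)>0$. So $(x,t)$ are global coordinates, and \eqref{chr} holds with the same function $B$.

We state the estimates for $t\ge0$. They also hold on the other half-plane after replacing $t$ by $-t$, and all choices below are made for both halves at once. We write $f\in\mathcal S^m$ if $\partial_x^jf$ is bounded on $I\times[0,\infty)$ for every $j\le m$ and every compact interval $I$.

\begin{lemma}\label{l:coef}
The functions $\log(B/\jt)$, $\log E$ and $\log(k/k_*(t))$ belong to $\mathcal S^{N+1}$. The functions $\Gamma^1_{11}$, $\Gamma^2_{12}$ and $\Gamma^2_{11}/\jt$ belong to $\mathcal S^N$. There is a smooth function $\Lambda(x)\ge0$ such that
\begin{equation}\label{damp}
\partial_t\log(kB^2)\ge\frac{\delta}{\jt}-\frac{V'(t)}2-\frac{\Lambda}{\jt^2}.
\end{equation}
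\end{lemma}

\begin{proof}
By \eqref{G},
$$\frac G\rho=1+\int_0^\rho\Big(1-\frac r\rho\Big)rk^2\,\frac Gr\,dr,\qquad H:=\frac{G_\rho}G-\frac1\rho=\frac1{\rho G}\int_0^\rho rk^2G\,dr.$$
Gronwall's inequality in the algebra $C^{N+1}(S^1)$ shows that $G/\rho$ and $G_\rho$ are bounded in that space. Hence $\|H\|_{C^{N+1}}\le C\rho^{-2}\int_0^\rho r^2k_*^2\,dr$, which is integrable on $[1,\infty)$ by \eqref{int2}.

Fix $I$. It suffices to consider $t\ge2+\max_I|x|$, where $t=\rho$. Write $\theta=\Theta(x,t)$, let $\alpha$ be the angle from $\partial_\rho$ to $\partial_\tau$, and put $\zeta=t\sin\alpha$. By convexity, $\cos\alpha=\rho_\tau$ has a positive lower bound. The geodesic equations read
$$\Theta_t=\frac{\zeta}{tG\sqrt{1-\zeta^2/t^2}},\qquad\zeta_t=-H\zeta.$$
Thus $\zeta$ is bounded. The derivatives of the right-hand sides in $(\Theta,\zeta)$ up to order $N+1$ are dominated by an integrable function of $t$. By the variational equations, $\Theta$ and $\zeta$ have bounded $x$-derivatives up to order $N+1$. This proves the claims for $k$ and for $E=1/\cos\alpha$.

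Next, $\partial_tB=EB_\tau$ and $\partial_t(B_\tau)=Ek^2B$. Gronwall's inequality bounds $B_\tau$ and $B/t$ in $C^{N+1}(I)$, and convexity gives $B\ge ct$. Since $\Gamma^2_{ij}=-\nabla^2\rho(\partial_i,\partial_j)$ and $\nabla^2\rho=GG_\rho\,d\theta^2$, we have
$$\Gamma^2_{11}=-GG_\rho\Theta_x^2,\qquad\Gamma^2_{12}=-GG_\rho\Theta_x\Theta_t.$$
With \eqref{chr}, this gives the claims for the Christoffel symbols. Finally, by \eqref{V} and the convexity of $B$ in $\tau$,
$$\partial_t\log k=\lambda_\rho+\Theta_t\lambda_\theta\ge-\frac{V'}2-\frac{1+\gamma/2}t-\frac C{t^2},\qquad\partial_t\log B\ge\frac{B-1}{\tau B}\ge\frac1t-\frac C{t^2}.$$
These imply \eqref{damp}.
\end{proof}

The bounds just obtained may grow arbitrarily fast in $x$. We absorb this growth by relabeling the geodesics.

\begin{lemma}\label{l:stretch}
For each $\eta\in(0,1)$ there are a diffeomorphism $x\mapsto y$ of $\R$ and a choice of $\sigma$ and $b$ such that the system \eqref{vw}, formed in the coordinates $(y,t)$, has the following properties. First,
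\begin{equation}\label{bs}
b\ge\jt^2,\qquad b\sigma^2\le\jt^2k_*^2,\qquad\sigma\le k_*.
\end{equation}
Second, there is a function $0\le a_0(y)\le1$ with $\|a_0\|_{L^2}\le1$ such that
\begin{equation}\label{small}
\sum_{j\le N}|\partial_y^ja|\le\eta e^{-\Lambda}a_0\quad\text{for }a=a_1,\ \frac{a_2}{\jt},\ a_3,\ a_4,\ \partial_y\log\sigma,\ \partial_y\log b,\ \partial_y\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l:coef}, we obtain \eqref{bs} by taking $b_0$ large and then $\sigma_0$ small. Define $y$ by $dx=f^2dy$, where $f(x)>0$ and $F_1:=\sum_{i\le N+1}|f^{(i)}|\le1$. This multiplies $B$ by a function of $x$, so we may keep $\sigma$ and $b$ as functions on $\M$. The coefficients $a_1,a_2,a_3,a_4$ are replaced by
$$f^2a_1,\qquad f^4a_2,\qquad f^2a_3+2ff',\qquad f^2a_4-2ff'.$$
Since $\partial_y=f^2\partial_x$, the sums in \eqref{small} are at most $C(x)fF_1$, with $C(x)$ continuous and independent of $f$. Put $a_0=\eta^{-1}e^\Lambda CfF_1$. Then $\int a_0^2\,dy=\int(\eta^{-1}e^\Lambda CF_1)^2dx$. It remains to take for $f$ a sum of integer translates of a bump function with sufficiently small positive coefficients.
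\end{proof}

\section{The Global Existence of Solutions}\label{s4}

We solve \eqref{vw} in the coordinates $(y,t)$ with $(v,w)=(1,0)$ at $t=0$. At first we multiply $a_1,\dots,a_4$ by a cutoff $\chi_0(y/L)$, where $L\ge1$, $\chi_0\in C_c^\infty$ and $\chi_0=1$ on $[-1,1]$. This changes \eqref{small} only by a constant factor. Put $z=v-1$ and $c=b\sigma$. The system is symmetric hyperbolic once its second equation is divided by $c^2$, and $(1,0)$ solves it for large $|y|$. It therefore has a local smooth solution with $(z,w)$ compactly supported in $y$, and this solution continues as long as its $C^1$ norm is bounded \cite[Chapter 2]{Ma}.

With $\varpi=e^{\Lambda/\jt}\in[1,e^\Lambda]$, define
\begin{gather*}
X^2=\sum_{j\le N}\int\varpi^2|\partial_y^jz|^2dy,\qquad Y^2=\sum_{j\le N}\int\frac{\varpi^2}{c^2}|\partial_y^jw|^2dy,\\
\mathcal N(T)=\sup_{0\le t\le T}\Big(\|z\|_{H^1}+\frac{X+Y}{W^n}+\jt\|U\|_\infty\Big)+\int_0^T\|U\|_{H^2}\,dt.
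\end{gather*}

\begin{proposition}\label{p:apriori}
If $\mathcal N(T)\le1/2$, then $\mathcal N(T)\le C\eta^{1/n}$, where $C$ is independent of $\eta$, $L$ and $T$.
\end{proposition}

\begin{proof}
The assumption gives $1/2\le v\le3/2$. Interpolation between $H^1$ and $H^N$ gives
\begin{equation}\label{interp}
\|z\|_{H^j}\le CX^{(j-1)/n}\quad\text{for }2\le j\le N.
\end{equation}
Put $A=\|U\|_{H^2}+\jt k_*^2$ and $M=1+\|z_y\|_\infty$. Then $\int_0^TA\,dt\le C$ and $M\le CW$.

{\it Step 1. We estimate the highest norms.} For $j\le N$, the derivatives $z_j=\partial_y^jz$ and $w_j=\partial_y^jw$ satisfy
\begin{equation}\label{diff}
Dz_j=\frac vb\,\partial_yw_j+F_j,\qquad Dw_j=b\sigma^2v\,\partial_yz_j+H_j.
\end{equation}
Let $I$ be an interval of length one. By \eqref{small}, on $I$ each of $b,\sigma,c,\varpi$ equals its value $b_I,\sigma_I,c_I,\varpi_I$ at the midpoint times a function whose logarithm is bounded in $C^{N+1}(I)$. In particular, the Sobolev norms of $w$ and of $b_IU$ on $I$ are comparable. We apply Moser's inequalities on $I$,
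\begin{align*}
\|fh\|_{H^N}&\le C(\|f\|_\infty\|h\|_{H^N}+\|h\|_\infty\|f\|_{H^N}),\\
\|\partial_y^j(fh_y)-f\partial_y^{j+1}h\|_{L^2}&\le C(\|f_y\|_\infty\|h\|_{H^N}+\|h_y\|_\infty\|f\|_{H^N}),
\end{align*}
and use $\jt|U|\le1$ in the terms containing $a_2$. With $\|a\|_I=\|a_2/\jt\|_{H^N(I)}+\|a_3\|_{H^N(I)}$, we obtain
\begin{align*}
\|F_j\|_{L^2(I)}&\le C\big(A\|z\|_{H^N(I)}+Mb_I^{-1}\|w\|_{H^N(I)}+\jt k_*^2\|a\|_I\big),\\
\|H_j\|_{L^2(I)}&\le C\big(A\|w\|_{H^N(I)}+b_I\sigma_I^2(M\|z\|_{H^N(I)}+\|a\|_I)\big).
\end{align*}
Now $c/b=b\sigma^2/c=\sigma\le k_*$. Summing the weighted squares over $I$ gives
$$\|\varpi F_j\|_{L^2}\le C(AX+k_*MY+\eta\jt k_*^2),\qquad\|\varpi c^{-1}H_j\|_{L^2}\le C(AY+k_*MX+\eta k_*).$$

Multiply the equations \eqref{diff} by $\varpi^2z_j$ and $\varpi^2c^{-2}w_j$, respectively, and integrate. The leading terms add up to $\int\varpi^2vb^{-1}\partial_y(z_jw_j)\,dy$, which is at most $Ck_*MXY$ after integration by parts. The transport terms contribute at most $CA(X^2+Y^2)$. As $c/(kB^2)$ does not depend on $t$, \eqref{damp} yields
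$$\partial_t\log\varpi\le0,\qquad\partial_t\log(\varpi/c)\le\frac{V'}2-\frac\delta\jt.$$
By Young's inequality we arrive at
$$\frac d{dt}(X^2+Y^2)+\frac{\delta Y^2}{\jt}\le\big(V'+CA+C\jt k_*^2M^2\big)(X^2+Y^2)+C\eta^2\jt k_*^2.$$
Since $e^V=W^{2n}$ and $M\le CW$, Gronwall's inequality and \eqref{int2} give
\begin{equation}\label{top}
X+Y\le C\eta W^n,\qquad\int_0^T\frac{Y^2}{\jt W^{2n}}\,dt\le C\eta^2.
\end{equation}

{\it Step 2. We estimate $U$.} By \eqref{interp} and \eqref{top}, $\|z_y\|_\infty\le C\eta^{1/n}W$. Hence
$$|Dw|\le CA|w|+C\eta^{1/n}\jt^2k_*^2W.$$
Integration along the curves $dy/dt=U$ gives $|w|\le C\eta^{1/n}\jt$, and so $\jt\|U\|_\infty\le C\eta^{1/n}$.

If $n=1$, then $\|U\|_{H^2}\le Ck_*Y$. The Cauchy-Schwarz inequality, \eqref{int2} and \eqref{top} give $\int_0^T\|U\|_{H^2}dt\le C\eta$. If $n\ge2$, we treat the second equation of \eqref{vw} as a transport equation in $H^2$. The same product estimates give
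$$\frac d{dt}\|w\|_{H^2}\le CA\|w\|_{H^2}+C\jt^2k_*^2(\|z\|_{H^3}+\eta)\le CA\|w\|_{H^2}+C\eta^{1/n}\jt^2k_*^2W^2.$$
Therefore, by Fubini's theorem and \eqref{int2},
$$\int_0^T\|U\|_{H^2}\,dt\le C\eta^{1/n}\int_0^\infty\frac1{\jt^2}\int_0^t\langle t'\rangle^2k_*^2W^2\,dt'\,dt\le C\eta^{1/n}.$$

{\it Step 3. We estimate $z$ in $H^1$.} Since $H^1(\R)$ is an algebra, the first equation of \eqref{vw} gives
$$\frac d{dt}\|z\|_{H^1}\le C\|U\|_{H^2}+C\eta\jt k_*^2.$$
By Step 2, $\|z\|_{H^1}\le C\eta^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $\eta$ with $C\eta^{1/n}\le1/4$. Since $\mathcal N(0)=0$, Proposition \ref{p:apriori} and a continuity argument show that the truncated system has a smooth solution for all $t\ge0$, with $v\ge1/2$. Its characteristic speeds are at most $1+2k_*(t)$ in absolute value, whatever $L$ is. On each compact set, the solutions therefore agree for all large $L$. Their limit solves \eqref{vw}. Solving backward from the same data, we obtain a smooth solution on $\R^2$ with $v>0$. It gives a solution of \eqref{rs} with $r<s$, and hence a smooth isometric immersion.
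\end{proof}

\section{Properties of Asymptotic Nets}\label{s5}

We turn to Theorem \ref{main2}. Let $\K$ be the class of smooth positive functions $k=e^\lambda$ on $\R^2$ that are constant near the origin and satisfy
$$k\le\tfrac12e^{-\rho},\qquad|\lambda_\theta|\le-\lambda_\rho.$$
Each $k\in\K$ defines through \eqref{G} a smooth complete metric with curvature $-k^2$. We have $1\le G_\rho\le\exp\int_0^\infty\rho k^2d\rho<2$, so the total curvature is less than $2\pi$. Since $|\partial_\theta k^2|\le-\partial_\rho k^2$, differentiating \eqref{G} shows that $G_\theta$ is bounded on each disc $D_R=\{\rho\le R\}$, uniformly over $\K$. We shall use the finite measure
$$d\nu=(|\nabla k|+k^2)\,dA.$$
Indeed, $|\nabla k|G\le-(2\rho+1)k_\rho$, so along each ray
\begin{equation}\label{tail}
\int_r^\infty(|\nabla k|+k^2)G\,d\rho\le C\Big((1+r)k(\theta,r)+\int_r^\infty k\,d\rho\Big).
\end{equation}

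Suppose that $X$ is a $C^4$ isometric immersion of such a metric, with unit normal $\mathbf n$. Choose a positively oriented pair $(e_1,e_2)$ of unit asymptotic vector fields; there are four such pairs. These fields are $C^2$ and complete. Choose also a base point. Let $P(u,0)$ and $P(0,v)$ be the integral curves of $e_1$ and $e_2$ from that point. Define $P(u,v)$ as the intersection of the $e_2$-curve through $P(u,0)$ with the $e_1$-curve through $P(0,v)$, if they meet. By the Poincar\'e-Bendixson argument, a leaf of a foliation of the plane meets a transversal at most once. Thus $P$ is an injective $C^2$ local diffeomorphism, and it satisfies \eqref{net}.

We order points $z=(u,v)$ componentwise and write $[0,z]=[0,u]\times[0,v]$. Set
$$\Omega=\{z\in[0,\infty)^2:\ P\text{ is defined on }[0,z]\}.$$
This set is relatively open and contains both axes. On it, $P_u$ and $P_v$ are positive multiples of $e_1$ and $e_2$. Let $\alpha_j$ be the angle from $\partial_\rho$ to $e_j$, let $\omega=\alpha_2-\alpha_1\in(0,\pi)$, and let $\kappa_j$ be the geodesic curvature of the $e_j$-curves. Write $\partial_1=|P_u|^{-1}\partial_u$ and $\partial_2=|P_v|^{-1}\partial_v$. The components of \eqref{net} normal to $e_1$ and to $e_2$ give
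\begin{alignat}{2}
\partial_2\alpha_1&=-\frac{G_\rho}G\sin\alpha_2-\frac{\partial_1\lambda}2\sin\omega,\qquad&\partial_1\alpha_2&=-\frac{G_\rho}G\sin\alpha_1+\frac{\partial_2\lambda}2\sin\omega,\label{angle}\\
\kappa_2&=\partial_2\omega-\frac{\partial_1\lambda}2\sin\omega,&\kappa_1&=-\partial_1\omega+\frac{\partial_2\lambda}2\sin\omega.\label{kappa}
\end{alignat}
These formulas hold for every $C^2$ solution of \eqref{net} with $P_u,P_v\ne0$, even where $\sin\omega=0$.

Writing $X$ for $X\circ P$ and $J=|X_u\times X_v|$, we also get from \eqref{net} that
$$(kX_u)_v=\tfrac12(k_vX_u-k_uX_v)\pm k^2J\,\mathbf n.$$
Since $|k_vX_u-k_uX_v|=|\nabla k|J$, this identity and its counterpart for $kX_v$ imply
\begin{equation}\label{flux}
|(kX_u)_v|,\ |(kX_v)_u|\le(|\nabla k|+k^2)J.
\end{equation}
We call $\int k\,ds$ the {\it $k$-length} of a curve.

\begin{lemma}\label{l:rect}
The $k$-lengths of opposite sides of a coordinate rectangle $Q$ differ by at most $\nu(P(Q))$. If $z\in\Omega\cap[0,\ell]^2$, then $C^{-1}\le|P_u|,|P_v|\le C$ on $[0,z]$, where $C$ depends only on $\ell$ and on bounds for $|\lambda|$ and $|\nabla\lambda|$ on $P([0,z])$. If $P$ is defined and bounded on $[0,u)\times[0,v)$, then $(u,v)\in\Omega$.
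\end{lemma}

\begin{proof}
The first claim follows from \eqref{flux} and the injectivity of $P$. It bounds the lengths of all coordinate segments in $[0,z]$. By \eqref{flux}, $|\partial_2\log(k|P_u|)|\le|\nabla\lambda|+k$, and likewise for $P_v$. This gives the second claim. For the third, suppose that $z'\le(u,v)$ is a minimal point outside $\Omega$. Then $P$ is Lipschitz on $[0,z']\setminus\{z'\}$. The two curves that should meet at $P(z')$ reach a common limit in finite length, so they do meet. This is a contradiction.
\end{proof}

Our next aim is to show that some rectangle fails to close up. We use the $\R^3$-valued one-form $\beta=k\,dX$, for which $|d\beta|\le|\nabla k|\,dA$.

\begin{lemma}\label{l:wind}
Let $\Gamma$ be a compact asymptotic arc in $\{\rho\ge R\}$, where $R>0$, and let $T=\int_\Gamma|\nabla\lambda|\sin\omega\,ds$. Then
$$\Big|\int_\Gamma\beta\Big|\le C(1+T)(1+R)e^{-R}.$$
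\end{lemma}

\begin{proof}
Let $p\notin\Gamma$, and write $g=dr^2+\widetilde G^2d\vartheta^2$ in polar coordinates about $p$. We first show that a continuous branch of $\vartheta$ oscillates by at most $2\pi+T$ on $\Gamma$. Lift $\Gamma$ to the half-plane $\{r>0\}$, and take a subarc $\Gamma'$ running from a minimum point of $\vartheta$ to a maximum point. It is a simple arc joining the two sides of a strip. By Hopf's secant argument \cite{Hopf}, a continuous branch of the angle from $\partial_r$ to its tangent lies in $[0,\pi]$ at both ends. Hence $\int_{\Gamma'}\widetilde G_r\,d\vartheta$ differs from the total geodesic curvature of $\Gamma'$ by at most $\pi$. By \eqref{kappa}, that total curvature is at most $\pi+T$ in absolute value. On the other hand, Green's formula between $\Gamma'$ and $\{r=0\}$ gives
$$\int_{\Gamma'}\widetilde G_r\,d\vartheta=\operatorname{osc}\vartheta+\iint\widetilde G_{rr}\,dr\,d\vartheta\ge\operatorname{osc}\vartheta.$$
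This proves the bound on the oscillation.

Now close $\Gamma$ by two radial segments and a path on $\partial D_R$, so that the resulting loop does not wind around the origin. The added parts have $k$-length at most $C(1+T)(1+R)e^{-R}$. Seen from a point outside $D_R$, each of them subtends an angle at most $\pi$, by convexity. Thus the winding number of the loop is zero inside $D_R$ and at most $3+T$ in absolute value outside. Stokes' theorem and \eqref{tail} complete the proof.
\end{proof}

\begin{proposition}\label{p:open}
For some base point and some pair $(e_1,e_2)$, we have $\Omega\ne[0,\infty)^2$.
\end{proposition}

\begin{proof}
Suppose not. Then two $e_1$-curves that meet a common $e_2$-curve meet exactly the same $e_2$-curves. By connectedness, every $e_1$-curve meets every $e_2$-curve. Hence $P$ is a diffeomorphism of $\R^2$ onto the surface.

Put $Y=kX_u$. By \eqref{flux}, $Y(\cdot,v)$ converges as $v\to+\infty$, almost everywhere and in $L^1_{\rm loc}$, to a limit $Y_\infty$. We claim that $Y_\infty=0$ almost everywhere. If $Y_\infty(u)\ne0$, then $|Y(u,\cdot)|$ has a positive lower bound on $[0,\infty)$. Along the curve $P(u,\cdot)$ we then have
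$$\int|\nabla\lambda|\sin\omega\,ds=\int_0^\infty\frac{|\nabla k|J}{|Y|}\,dv<\infty$$
for almost every such $u$. Let $u_1<u_2$ be two values with this property. As $v_0\to\infty$, the image of the half-strip $[u_1,u_2]\times[v_0,\infty)$ leaves every compact set. A large circle separates the bottom of this image from infinity, so it contains an arc that crosses from one side to the other. Apply Stokes' theorem to $\beta$ on the Jordan domain cut off by this arc. As $v_0\to\infty$, the integrals over the domain and over the arc tend to zero. So do the integrals over the two sides, by Lemma \ref{l:wind}. Hence $\int_{u_1}^{u_2}Y_\infty\,du=0$. Lebesgue's differentiation theorem at a density point of $\{Y_\infty\ne0\}$ now proves the claim.

It follows that $\int_\R|Y(u,L)|\,du\le\nu(P(\{v\ge L\}))\to0$ as $L\to\infty$. The same holds in the other three directions. On an asymptotic curve $|d\mathbf n|=k\,ds$, so the Gauss image of the boundary of $Q_L=P([-L,L]^2)$ lies in a closed cap whose radius tends to zero. The Gauss map is open. Thus $\mathbf n(Q_L)$ either covers the complement of this cap or misses it. The first case is impossible because the total curvature is less than $2\pi$. Letting $L\to\infty$, we find that $\mathbf n$ is constant, which contradicts $K<0$.
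\end{proof}

Let $\ell\ge2$ and $q\ge1$ be integers. We say that $X$ has {\it type} $(\ell,q)$ if the following holds for some base point in $D_\ell$ and some pair $(e_1,e_2)$. The curves $P(\cdot,0)$ and $P(0,\cdot)$ have Cartesian $C^3$ norms at most $q$ on $[0,\ell]$, the point $(\ell-1,\ell-1)$ is not in $\Omega$, and one of two conditions is satisfied:
\begin{itemize}
\item[(a)] $[0,\infty)^2\setminus\Omega$ has exactly one minimal point;
\item[(b)] there is $z_0=(u_0,v_0)\in\Omega$ with $(\ell-1,v_0),(u_0,\ell-1)\notin\Omega$, $P([0,z_0])\subset D_\ell$ and $\sin\omega(z_0)\ge1/q$.
\end{itemize}
By Proposition \ref{p:open}, {\it every $C^4$ isometric immersion has some type}. Indeed, if there are two minimal points $(u_0,v_1)$ and $(u_1,v_0)$ with $u_0<u_1$, then $(u_0,v_0)\in\Omega$, and (b) holds for large $\ell$ and then large $q$.

\section{The Nonexistence of Solutions}\label{s6}

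Fix a smooth convex function $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[1,\infty)$. The following proposition excludes one type. The function $\mu$ in it leaves room for later modifications of the metric.

\begin{proposition}\label{p:kill}
Let $k=e^\lambda\in\K$ with $\lambda_\theta$ bounded. Let a type $(\ell,q)$ and numbers $R>2\ell$ and $\eta\in(0,1]$ be given. There are $\eps>0$, $\eta'\in(0,\eta]$ and a smooth function $\widehat R:S^1\to[R,R+1]$ with $|\widehat R'|\le\eta$ that have the following property. If $\mu$ is smooth and
\begin{equation}\label{mod}
\tilde\lambda=\lambda-\psi\Big(\frac{\rho-\widehat R(\theta)}\eps\Big)-\mu,\qquad\mu=0\text{ on }D_{R+2},\qquad|\mu_\theta|\le\eta'\mu_\rho,
\end{equation}
then the metric defined by $e^{\tilde\lambda}\in\K$ has no $C^4$ isometric immersion of type $(\ell,q)$.
\end{proposition}

\subsection{The choice of the curve}
Let $g$ be the metric defined by $k$. The modified metric agrees with $g$ on $\{\rho\le\widehat R\}\subset D_{R+1}$. Consider an immersion of type $(\ell,q)$ and a rectangle $[0,z]\subset\Omega\cap[0,\ell]^2$ that $P$ maps into this region. Lemma \ref{l:rect} bounds the first derivatives of $P$. Differentiating \eqref{net} gives linear ordinary differential equations for $P_{uu}$ in $v$ and for $P_{vv}$ in $u$. Hence, on $[0,z]$,
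\begin{equation}\label{C1}
C_1^{-1}\le|P_u|,|P_v|\le C_1,\qquad|\kappa_1|,|\kappa_2|\le C_1,
\end{equation}
with $C_1\ge1$ depending only on $g$, $R$, $\ell$ and $q$. Define $\alpha_0\in(0,\pi/2)$, $\eta'$ and $\delta$ by
$$\cos\alpha_0=\frac1{8C_1(R+1)},\qquad\eta'=\min\{\eta,\tfrac12\cos\alpha_0\},\qquad\delta=\frac1{4C_1^2(R+1)}.$$
Choose a curve $\Gamma_0=\{\rho=R_0(\theta)\}$ such that
\begin{itemize}
\item[(i)] $R\le R_0\le R+\delta$ and $|R_0'|\le\eta'/2$;
\item[(ii)] the geodesic curvature of $\Gamma_0$ for $g$ is positive, and it exceeds $C_1$ somewhere on every arc of length $1/C_1$.
\end{itemize}
For this, take $R_0=R+j^{-2}f(j\theta)$ with $j$ a large integer, where $f\ge0$ is $2\pi$-periodic, $f''\le1/2$ and $\min f''$ is very negative. The geodesic curvature is then $G_\rho/G-f''(j\theta)/G^2+o(1)$ as $j\to\infty$.

For a large integer $\xi$, put
$$\widehat R=R_0+\xi^{-5/4}(1+\sin\xi\theta),\qquad\eps=e^{-\xi^2},$$
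and write
$$t_0=\rho-R_0(\theta),\qquad t=\rho-\widehat R(\theta),\qquad\Psi(t)=\psi(t/\eps).$$
Then $0\le t_0-t\le2\xi^{-5/4}$, and $t\to t_0$ in $C^1$ away from the origin as $\xi\to\infty$.

We claim that these choices work for some large $\xi$. Suppose not. Then for each large $\xi$ there are a metric as in \eqref{mod} and an immersion of type $(\ell,q)$, with net $P_\xi$ defined on $\Omega_\xi$. We pass to a subsequence along which the same alternative (a) or (b) holds, and along which the data $P_\xi(\cdot,0)$ and $P_\xi(0,\cdot)$ converge in $C^2([0,\ell])$. From now on, constants are independent of $\xi$.

\subsection{The limiting net}
Equation \eqref{net} is a semilinear wave equation, bilinear in $P_u$ and $P_v$. We use the standard facts about its Goursat problem, which follow from Picard iteration. For $C^2$ data there is a unique maximal $C^2$ solution, defined on a relatively open union of rectangles $[0,z]$. It continues as long as its first derivatives are bounded, and on each of these rectangles it depends continuously on the data in $C^2$.

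Let $\widetilde P_\xi$ and $P$ be the solutions {\it for the metric $g$} with the data of $P_\xi$ and with the limiting data, respectively. By uniqueness and Lemma \ref{l:rect},
\begin{equation}\label{same}
\text{if }t\circ\widetilde P_\xi\le0\text{ on }[0,z],\text{ then }z\in\Omega_\xi\text{ and }P_\xi=\widetilde P_\xi\text{ on }[0,z].
\end{equation}
Put $h=t_0\circ P$ and
$$S=\{z\in[0,\ell]^2:\ P\text{ is defined and }h<0\text{ on }[0,z]\}.$$
This set is relatively open, and it contains both axes because $R>2\ell$. By \eqref{same}, each compact subset of $S$ lies in $\Omega_\xi$ for large $\xi$. In particular, $(\ell-1,\ell-1)\notin S$. The bounds \eqref{C1} pass to the limit on $S$. Hence $P$ is defined on a relative neighborhood of $\overline S$, and on $\overline S$ it satisfies \eqref{C1} and $0\le\omega\le\pi$.

Let $\Z$ be the set of those minimal points of $[0,\ell]^2\setminus S$ that lie in $(0,\ell)^2$. It contains a point $z\le(\ell-1,\ell-1)$. At each $z\in\Z$ we have $h(z)=0$ and $h<0$ on $[0,z]\setminus\{z\}$, so $h_u,h_v\ge0$ at $z$. We call $z$ {\it regular} if $h_u,h_v>0$ there. Near a regular point, $\{h=0\}$ is a strictly decreasing arc contained in $\Z$. Finally, set
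$$\varphi(u)=\min\{v\in[0,\ell]:(u,v)\notin S\},\qquad\min\emptyset=\infty.$$
This function is nonincreasing and lower semicontinuous, and therefore right-continuous.

\begin{lemma}\label{l:cases}
One of the following holds.
\begin{itemize}
\item[(I)] There is a regular point at which $0<\omega<\pi$.
\item[(II)] There is $u_-<\ell-1$ with $\varphi(u_-)=\ell$ such that $\varphi$ is continuous and strictly decreasing on $[u_-,\ell)$, and its graph $\Sigma$ over $(u_-,\ell)$ consists of regular points at which $\omega=0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1. We examine a point $z=(u_1,v_1)\in\Z$.} Suppose first that $0<\omega(z)<\pi$, so that $dh(z)\ne0$. If $z$ is not regular, say $h_u=0<h_v$, then near $z$ the set $\{h=0\}$ is a graph $v=f(u)$ with $f(u)>v_1$ for $u<u_1$. Take a regular value $v'$ of $f$ slightly above $v_1$, and the first $u'$ in a fixed short interval to the left of $u_1$ with $f(u')=v'$. Then $f'(u')<0$, and $(u',v')$ is a regular point close to $z$. So (I) holds. We may therefore assume that $\omega\in\{0,\pi\}$ on $\Z$.

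Suppose that $\omega(z)=0$. Then $e_1=e_2$, so either $z$ is regular or both coordinate curves are tangent to $\Gamma_0$. In the second case they arrive from inside $\Gamma_0$, so by (ii) $\kappa_1$ and $\kappa_2$ are nonzero and have the same sign. But $\omega\ge0$ on $[0,z]$ gives $\omega_u,\omega_v\le0$ at $z$, and then $\kappa_1\ge0\ge\kappa_2$ by \eqref{kappa}. Hence $z$ is regular.

Suppose that $\omega(z)=\pi$. Then $e_1=-e_2$, so $h_u=h_v=0$. Both curves touch $\Gamma_0$ from inside. Thus $|\kappa_1|$ and $|\kappa_2|$ are at least the curvature of $\Gamma_0$ at $P(z)$. By \eqref{kappa} and $\omega\le\pi$, we get $\omega_u,\omega_v>0$ at $z$. Near $z$, the set $\{\omega=\pi\}$ is therefore a strictly decreasing arc. No point of this arc lies in $S$, since $S$ is open and $\omega\le\pi$ on $S$. So each of its points $z'$ close to $z$ dominates a point of $\Z$. The latter point is close to $z$, hence lies on the arc, and hence equals $z'$. Thus the arc is contained in $\Z$ near $z$.

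{\it Step 2. We continue the arcs.} By Step 1, $\varphi$ is continuous and strictly decreasing near $u$ whenever $(u,\varphi(u))\in\Z$. Start from a point of $\Z$ below $(\ell-1,\ell-1)$. Let $(u_-,u_+)$ be the maximal open interval around its first coordinate on which $\varphi$ is continuous, strictly decreasing and less than $\ell$. If $u_+<\ell$, then $(u_+,\varphi(u_+))\in\Z$, against maximality. If $\varphi(u_-)<\ell$, let $u'$ be the least point with $\varphi(u')=\varphi(u_-)$. Then $(u',\varphi(u'))\in\Z$, which forces $u'=u_-$ and again contradicts maximality. Hence $u_+=\ell$ and $\varphi(u_-)=\ell$.

By continuity, $\omega\equiv0$ or $\omega\equiv\pi$ on $\Sigma$. In the second case, $P(u,\varphi(u))$ moves along $\Gamma_0$ with speed at least $|P_u|\ge1/C_1$ over an interval of length greater than one. By (ii), it passes a point where the curvature of $\Gamma_0$ exceeds $C_1$. There $|\kappa_1|>C_1$, contrary to \eqref{C1}. Thus (II) holds.
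\end{proof}

\subsection{Asymptotic curves beyond the drop}
Let $z_*$ be a regular point. Since $t\circ\widetilde P_\xi\to h$ in $C^1$ near $z_*$, the zero set of $t\circ\widetilde P_\xi$ near $z_*$ is, for large $\xi$, the graph $\Sigma_\xi$ of a strictly decreasing function $\varphi_\xi\to\varphi$ over a fixed interval. By \eqref{same}, $P_\xi=\widetilde P_\xi$ on $[0,z]$ for each $z\in\Sigma_\xi$. For such $z$, let $\theta(z)$ be the polar angle of $P_\xi(z)$. Let $m(z)$ be the slope $d\theta/dt_0$ at $P_\xi(z)$ of the vector
\begin{equation}\label{conj}
\frac{e_1}{dt(e_1)}+\frac{e_2}{dt(e_2)},
\end{equation}
which is conjugate to the tangent of $\{t=0\}$.

\begin{lemma}\label{l:cross}
For large $\xi$, and for $z,z'\in\Sigma_\xi$ in a fixed neighborhood of $z_*$ with $\theta(z)<\theta(z')$,
$$m(z)-m(z')\le C\big(\theta(z')-\theta(z)+\xi^{-5/4}\big)^{1/2}.$$
\end{lemma}

\begin{proof}
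All quantities in this proof refer to $P_\xi$. Let $\Delta$ be the curvilinear triangle above a short arc of $\Sigma_\xi$, bounded by that arc and two coordinate segments. For a small constant $c>0$, let $\Delta'$ be the set of $z\in\Delta\cap\Omega_\xi$ such that $t\le c$ on $[0,z]$. It is closed by Lemma \ref{l:rect}.

{\it Step 1. We control the directions.} Choose an interval of angles that contains the limiting values of $\alpha_1$ and $\alpha_2$ at $z_*$ in its interior, and a ball about $P(z_*)$ inside $D_{R+2}$, with the following property: $dt(e)$ and $dt_0(e)$ have a positive lower bound for unit vectors $e$ in the ball with angle in the interval. For these vectors $d\tilde\lambda(e)=d\lambda(e)-\Psi'dt(e)\le C$. As long as $e_1$ and $e_2$ are among them, \eqref{angle} gives
\begin{equation}\label{cone}
\frac{d\alpha_1}{dt}\ge-C\ \text{ along $e_2$-curves},\qquad\frac{d\alpha_2}{dt}\le C\ \text{ along $e_1$-curves}.
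\end{equation}
Since $\alpha_1<\alpha_2$, the range of the two angles widens at a bounded rate in $t$. If the arc is short and $c$ is small, a continuity argument shows that the points stay in the ball and the angles stay in the interval throughout $\Delta'$. In particular, $t_u,t_v>0$ on $\Delta'$, and the slopes $r=\theta_u/t_u$ and $s=\theta_v/t_v$ are bounded there.

{\it Step 2. We pass through the layer.} In the coordinates $(\theta,t)$, the Christoffel symbols are $O(\xi)$. Thus \eqref{net} and \eqref{rs} give, on $\Delta'$,
\begin{equation}\label{layer}
t_{uv}=(\Psi'+O(\xi))t_ut_v,\qquad\frac{r_v}{t_v}=\frac{\Psi'}2(s-r)+O(\xi),\qquad\frac{s_u}{t_u}=\frac{\Psi'}2(r-s)+O(\xi).
\end{equation}
The first equation yields $e^{-\Psi}t_u\ge e^{-C\xi}$. Follow the $e_1$-curve from a point $z\in\Sigma_\xi$ away from the ends of the arc. Within $\Delta'$, its parameter $u$ increases by at most
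$$e^{C\xi}\int_0^\infty e^{-\Psi}dt\le Ce^{C\xi}\eps,$$
which tends to zero. So the curve cannot leave $\Delta$, and it stays in $\Delta'$ until it reaches $t=c$.

The backward triangle of its endpoint has a base on $\Sigma_\xi$ of length at most $Ce^{C\xi}\eps$. On this triangle we compare $r$ and $s$ with
$$\bar r(t),\ \bar s(t)=\frac{r(z)+s(z)}2\mp e^{-\Psi(t)}\,\frac{s(z)-r(z)}2.$$
These functions solve the last two equations of \eqref{layer} without the error terms. Since $\Psi'\ge0$, and since $r$ and $s$ are $O(\xi)$-Lipschitz on the base, the maximum principle gives
$$|r-\bar r|+|s-\bar s|\le C\xi(e^{C\xi}\eps+t).$$
Recall that $\eps=e^{-\xi^2}$. On the level $t=\sqrt\eps$ of the triangle, both $\alpha_1$ and $\alpha_2$ are therefore within $\xi^{-2}$ of the angle of \eqref{conj} at $z$.

{\it Step 3. We compare two curves.} By Step 2 and \eqref{cone}, the $e_1$-curve from $z$ has slope $d\theta/dt_0=m(z)+O(t+\xi^{-2})$ for $\sqrt\eps\le t\le c$. Since $|t-t_0|\le2\xi^{-5/4}$, it is a graph
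$$\theta=\theta(z)+m(z)t+O(t^2+\xi^{-5/4}),\qquad0\le t\le c.$$
The graphs issuing from $z$ and $z'$ are integral curves of the same vector field, so they do not cross. Hence
$$(m(z)-m(z'))\,t\le\theta(z')-\theta(z)+C(t^2+\xi^{-5/4}).$$
Take $t=(\theta(z')-\theta(z)+\xi^{-5/4})^{1/2}$. If this number exceeds $c$, the claim is trivial because $m$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kill}]
We rule out both cases of Lemma \ref{l:cases}.

{\it Step 1. We exclude \textup{(I)}.} Here $P$ is a diffeomorphism near the regular point. Thus $\theta$ parametrizes $\Sigma_\xi$ over an interval of fixed length, and $\alpha_1$ and $\alpha_2$ are uniformly Lipschitz in $\theta$. Put $p=\widehat R'/G$. Then $dt(e_j)=\cos\alpha_j-p\sin\alpha_j$, and
$$\frac\partial{\partial p}\,\frac{dt(e_1)}{dt(e_2)}=\frac{\sin\omega}{dt(e_2)^2}.$$
So the vector \eqref{conj} turns toward $e_2$ as $p$ increases, and $\partial m/\partial p$ has a positive lower bound. Choose $z,z'\in\Sigma_\xi$ with $\cos\xi\theta(z)=1$ and $\theta(z')=\theta(z)+\pi/\xi$. The values of $\widehat R'$ at these points differ by $2\xi^{-1/4}+O(\xi^{-1})$. Therefore $m(z)-m(z')\ge c\,\xi^{-1/4}$. But Lemma \ref{l:cross} gives $m(z)-m(z')\le C\xi^{-1/2}$, a contradiction.

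{\it Step 2. In case \textup{(II)} the limiting net collapses to a geodesic.} Along $\Sigma$, the vector $P_u+\varphi'P_v$ is a multiple of $e_1=e_2$ and is annihilated by $dt_0$. So it vanishes, and $P(\Sigma)$ is a single point $x_0\in\Gamma_0$. Let $\alpha(u)$ be the common value of $\alpha_1$ and $\alpha_2$ at $(u,\varphi(u))$. Since $\theta$ is constant on $\Sigma$, \eqref{angle} gives $\alpha'=-\omega_u$. This is nonnegative because $\omega\ge0$ on $S$.

On the other hand, along $\Sigma_\xi$ we have $d\theta/du=t_u(r-s)<0$, and the range of $\theta$ shrinks to a point as $\xi\to\infty$. The vector \eqref{conj} tends to the direction $\alpha$. By Lemma \ref{l:cross}, $\alpha$ is nonincreasing near each point. Thus $\alpha$ is a constant $\alpha_*$.

Let $\gamma_*$ be the unit speed geodesic of $g$ that passes through $x_0$ at time $0$ with angle $\alpha_*$. Choose $A(u)$ and $B(v)$ with $A'=k|P_u|$, $B'=k|P_v|$ and $A+B=0$ on $\Sigma$. This is possible because $P_u+\varphi'P_v=0$. Define $\tau(u,v)$ by
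$$\int_0^\tau k(\gamma_*(s))\,ds=A(u)+B(v).$$
Then $\gamma_*(\tau)$ solves \eqref{net} and has the same Cauchy data as $P$ on the noncharacteristic curve $\Sigma$. By uniqueness, $P=\gamma_*(\tau)$ and $\omega=0$ on the domain of determinacy
$$T=\{(u,v):\ u_-<u<\ell,\ \varphi(\ell-)<v\le\varphi(u)\}.$$
Here $\tau$ stays finite as long as the two solutions agree, because $P$ is bounded and $\gamma_*$ is proper.

The set $T$ contains a horizontal segment of length one that ends on $\Sigma$. By \eqref{C1}, $\gamma_*(-1/C_1)\in D_{R+\delta}$. Since $(\rho^2/2)''\ge1$ along geodesics,
$$\frac{(R+\delta)^2}2\ge\frac{R^2}2-\frac{\rho(x_0)\cos\alpha_*}{C_1}+\frac1{2C_1^2}.$$
By the choice of $\delta$, this gives $\cos\alpha_*\ge2\cos\alpha_0$. In particular, $|\alpha_*|<\alpha_0$.

{\it Step 3. We exclude \textup{(II)} under alternative \textup{(b)}.} We may assume that the points in (b) converge to some $z_0=(u_0,v_0)\in[0,\ell-1]^2$. Their rectangles are mapped into $D_\ell$, which is away from $\Gamma_0$. Hence $z_0\in S$ and $\sin\omega(z_0)\ge1/q$. Moreover, $(u_0,\ell-1)$ and $(\ell-1,v_0)$ are not in $S$. The first fact gives $u_0>u_-$, and the second gives $v_0\ge\varphi(\ell-1)>\varphi(\ell-)$. So $z_0\in T$, where $\omega=0$. This is a contradiction.

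{\it Step 4. We exclude \textup{(II)} under alternative \textup{(a)}.} Fix a short interval $[u_1,u_2]\subset(\ell-1,\ell)$ and put
$$Q=[u_1,u_2]\times[\varphi_\xi(u_2),\varphi_\xi(u_1)].$$
Since $\varphi(u_1)<\varphi(\ell-1)$, the point $(\ell-1,\varphi_\xi(u_1))$ lies in $\Omega_\xi$ for large $\xi$. The unique minimal point outside $\Omega_\xi$ has first coordinate at most $\ell-1$, so its second coordinate exceeds $\varphi_\xi(u_1)$. Therefore $Q\subset\Omega_\xi$. The curve $\Sigma_\xi$ divides $Q$ into a lower part $Q^-$ and an upper part $Q^+$.

We claim that the angles of $P_\xi$ satisfy $-\alpha_0<\alpha_1<\alpha_2<\alpha_0$ on $Q^+$ for large $\xi$. On $\Sigma_\xi$, both tend to $\alpha_*$. Let $z$ be a minimal point of $Q^+$ at which the claim fails. On $Q^+\cap[0,z]$ we have $dt(e_j)\ge\frac12\cos\alpha_0$ and $d\mu(e_j)\ge0$, by the choice of $\eta'$. We also have $d\lambda(e_j)\le C$, since $\lambda_\rho\le0$ and $\lambda_\theta$ is bounded. Thus
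$$\partial_j\tilde\lambda\le C-\tfrac12\Psi'(t)\cos\alpha_0.$$
In particular \eqref{cone} holds, so $t(z)$ has a positive lower bound. Then $\Psi'(t(z))=1/\eps$, and $\partial_j\tilde\lambda(z)\to-\infty$. Suppose that $\alpha_1(z)=-\alpha_0$. Either $\sin\alpha_2\le0$, or $\alpha_0\le\omega\le2\alpha_0<\pi$. In both cases \eqref{angle} gives $\partial_2\alpha_1(z)>0$, which contradicts the minimality of $z$. The case $\alpha_2(z)=\alpha_0$ is symmetric. This proves the claim.

The top side of $Q$ therefore has $k$-length at most $C\int_0^\infty e^{-\Psi}dt\le C\eps$. By \eqref{C1}, the $k$-length of the bottom side has a positive lower bound. By Lemma \ref{l:rect}, so does $\nu(P_\xi(Q))$, where $k$-lengths and $\nu$ refer to the modified metric. However, $P_\xi(Q)$ consists of three parts whose measures tend to zero:
\begin{itemize}
\item On $Q^-$ the density of $\nu$ is bounded, and the Jacobian of $P_\xi$ tends to zero by Step 2.
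\item The part of $P_\xi(Q^+)$ where $t\le\sqrt\eps$ shrinks to $x_0$. By \eqref{tail}, the measure of a sector is at most $C$ times its angle.
\item The set $\{t\ge\sqrt\eps\}$ has measure at most $Ce^{-\Psi(\sqrt\eps)}$, again by \eqref{tail}.
\end{itemize}
This contradiction completes the proof.
\end{proof}

It remains to exclude all types at once.

\begin{proof}[Proof of Theorem \ref{main2}]
Choose a radial function $e^{\lambda_0}\in\K$ with $e^{2\lambda_0}\le F$ and with $\lambda_0'\le-1$ for large $\rho$. Enumerate the types as $(\ell_j,q_j)$, $j\ge1$. Choose radii $R_j>2\ell_j$ with $R_{j+1}\ge R_j+2$, and put $\eta_1=1$. Inductively, apply Proposition \ref{p:kill} to $\lambda_{j-1}$, $(\ell_j,q_j)$, $R_j$ and $\eta_j$, and set
$$\lambda_j=\lambda_{j-1}-\psi\Big(\frac{\rho-\widehat R_j(\theta)}{\eps_j}\Big),\qquad\eta_{j+1}=\eta_j'.$$
Then $e^{\lambda_j}\in\K$ and $\partial_\theta\lambda_j$ is bounded, so the induction continues.

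The sequence $\lambda_j$ is eventually constant on each compact set. Its limit $\lambda$ is smooth, and $e^\lambda\in\K$. The corresponding metric is complete, has finite total curvature, and satisfies $-F\le K<0$. It satisfies \eqref{hong} for every $\gamma$, because $\lambda_\rho\le-1$ for large $\rho$. For each $j$, the function $\mu=\lambda_j-\lambda$ vanishes on $D_{R_j+2}$ and satisfies $|\mu_\theta|\le\eta_j'\mu_\rho$. Hence the metric has no immersion of type $(\ell_j,q_j)$. Since every $C^4$ isometric immersion has some type, there is no such immersion.
\end{proof}

\end{document}
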